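\documentclass{amsart}
\usepackage{amssymb}

\title[Soluble and finitely presented slender groups]{A Nunke Theorem for Soluble Groups, and the Complexity of Noncommutative Slenderness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{question*}{Question}

\newcommand{\HEG}{\mathbf{HEG}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\begin{abstract}
A group is cm-slender if all homomorphisms to it from completely metrizable groups have open kernel, and n-slender if all homomorphisms to it from the Hawaiian earring group factor through finitely many circles. We classify the cm-slender virtually soluble groups, of every cardinality, by their abelian subgroups. Nunke's list of forbidden subgroups is shown to characterize n-slenderness for nilpotent groups, and for virtually soluble groups smaller than the continuum. Eda asked which finitely presented groups are n-slender. We prove that this decision problem is $\Pi^1_1$-hard, by way of a Higman embedding theorem for n-slender groups, and we answer a question of Conner and Corson.
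\end{abstract}

\maketitle

\section{Introduction}

Specker \cite{Sp} discovered that a homomorphism $\Z^{\omega}\to\Z$ can depend on only finitely many coordinates. Abelian groups that can replace $\Z$ as the target are called slender. Nunke \cite{N} determined all of them: an abelian group is slender exactly when it is torsion-free and contains no copy of $\Q$, of $\Z^\omega$, or of the $p$-adic integers $\Z_p$ for any prime $p$.

There are two standard noncommutative versions. Eda \cite{E1}, building on Higman \cite{H1}, takes the domain to be the fundamental group of the Hawaiian earring and obtains the \emph{n-slender} groups. Conner and Corson \cite{CC}, building on Dudley \cite{D}, allow every completely metrizable domain and obtain the \emph{cm-slender} groups. Many sufficient conditions are known. They cover torsion-free hyperbolic groups \cite{C1}, Thompson's group $F$ \cite{CC}, and torsion-free residually finite groups smaller than the continuum \cite{CCK}. Corson and Varghese \cite{CV} proved an analogue of Nunke's theorem for locally compact domains, and remarked that for n-slender and cm-slender groups a classification was available only in the abelian case \cite{E1, C2}. Our main theorem passes from abelian groups to soluble groups of any derived length.

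\begin{theorem}\label{main}
Let $G$ be a virtually soluble group.
\begin{enumerate}
\item $G$ is cm-slender if and only if $G$ is torsion-free, does not contain $\Q$, and has no abelian subgroup that admits a non-discrete Polish group topology.
\item Suppose that $|G|<2^{\aleph_0}$ or that $G$ is nilpotent. Then $G$ is n-slender if and only if $G$ is torsion-free and contains none of $\Q$, $\Z^\omega$, $\Z_p$.
\end{enumerate}
\end{theorem}

There is no bound on cardinality in (1). Closure of slenderness under extensions does not give the theorem, because the factors of a series of $G$ may contain torsion or $\Q$ when $G$ does not. Roots in $G$ also need not be unique. We instead study infinite systems of equations, and force their solutions into a single normal subgroup of class at most two. The extra hypothesis in (2) is a real limitation of our proof: we do not decide the n-slenderness of all soluble groups.

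The second subject of the paper is Eda's question of which finitely presented groups are n-slender, which motivated \cite{C1}. We show that it encodes the well-foundedness of arbitrary recursive trees, even when torsion is ruled out in advance.

\begin{theorem}\label{hard}
There are a $\Pi^1_1$-complete set $W\subseteq\omega$ and a computable sequence of finite presentations of locally indicable groups $G_0,G_1,\ldots$ such that $G_e$ is n-slender and cm-slender for $e\in W$, while $G_e$ contains $\Q$ for $e\notin W$.
\end{theorem}

So no arithmetical condition on presentations characterizes n-slenderness. Neither does the existence of an auxiliary structure with arithmetical axioms, such as a length function of a prescribed kind. The theorem is only a lower bound. It is compatible with a description by forbidden subgroups, since omitting $\Q$ is itself a $\Pi^1_1$ condition. The proof uses the following embedding theorem.

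\begin{theorem}\label{embed}
Let $\mathcal C$ be a class of groups that contains $\Z$ and is closed under isomorphism, extensions and countable free products. Then every recursively presented group in $\mathcal C$ embeds in a finitely presented group in $\mathcal C$. In particular this holds for the n-slender groups and for the cm-slender groups.
\end{theorem}

Section 2 gives background and relates slenderness to systems of equations. Theorem \ref{main} is proved in Section 3, and Theorems \ref{hard} and \ref{embed} in Section 4. In Section 5 we give a finitely presented n-slender group that answers a question from \cite{CC} in the negative.

\section{Noncommutatively Slender Groups}

We use the description of the Hawaiian earring group $\HEG$ by infinite words \cite{E1}. A \textbf{word} is a map from a countable linear order to $\{a_n^{\pm1}\}_{n\in\omega}$ that takes each value finitely often. Two words represent the same element if, for every $N$, deleting the letters of index greater than $N$ leaves the same element of the free group on $a_0,\dots,a_N$. The product is concatenation. The words in letters of index greater than $N$ form a subgroup $\HEG^N\cong\HEG$.

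\begin{definition}
A group $G$ is \textbf{n-slender} if every homomorphism $\HEG\to G$ is trivial on some $\HEG^N$. It is \textbf{cm-slender} if every homomorphism to $G$ from a completely metrizable topological group has open kernel.
\end{definition}

Besides Nunke's theorem we use the following known results.

\begin{lemma}\label{known}
\
\begin{enumerate}
\item Direct sums of slender abelian groups are slender \cite[\S94]{F}. An abelian group is n-slender if and only if it is slender \cite{E1}.
\item The n-slender groups are torsion-free and do not contain $\Q$. They include $\Z$ and are closed under subgroups, extensions, direct sums and free products. The same is true of the cm-slender groups \cite{E1, C1, CC}.
\item A homomorphism from $\HEG$ to a free product maps some $\HEG^N$ into a conjugate of one factor \cite{E2}. A homomorphism from a completely metrizable group to a free product has open kernel or has its image in a conjugate of one factor \cite{Sl}.
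\end{enumerate}
\end{lemma}

The next notion is the Higman completeness of Herfort and Hojka \cite{HH}, with several constants allowed in each equation.

\begin{definition}
A group $S$ is \textbf{complete} if for every sequence of group words $u_0(x),u_1(x),\ldots$ in one variable, with constants from $S$, there are $x_0,x_1,\ldots\in S$ with $x_n=u_n(x_{n+1})$ for all $n$.
\end{definition}

The constructions in the following lemma go back to \cite{H1, D}; see also \cite{CaC, CC}.

\begin{lemma}\label{complete}
\
\begin{enumerate}
\item If $P$ is completely metrizable and $\phi:P\to G$ is a homomorphism with kernel $K$, then $\phi(\overline K)$ is complete.
\item If $\phi:\HEG\to G$ is a homomorphism, then $S=\bigcap_N\phi(\HEG^N)$ is complete. If $|G|<2^{\aleph_0}$ then $S=\phi(\HEG^N)$ for some $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Fix a complete metric $d$ on $\overline K$. Every coset of $K$ in $\overline K$ is dense, so each element of $\phi(\overline K)$ has preimages in $\overline K$ arbitrarily near $1$. Given words $u_n$, we replace their constants by such preimages to obtain continuous maps $\tilde u_n:\overline K\to\overline K$. Put $y_{n,m}=\tilde u_n\circ\cdots\circ\tilde u_{m-1}(1)$ for $n\le m$. Having chosen $\tilde u_0,\dots,\tilde u_{m-1}$, choose the constants of $\tilde u_m$ so near $1$ that $d(y_{n,m},y_{n,m+1})<2^{-m}$ for all $n\le m$. The limits $y_n=\lim_m y_{n,m}$ satisfy $y_n=\tilde u_n(y_{n+1})$. Now apply $\phi$.

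(2) Replace the constants of $u_n$ by preimages that are words in $\HEG^n$, obtaining $\tilde u_n$. As $m$ grows, the unreduced word $\tilde u_n\circ\cdots\circ\tilde u_{m-1}(1)$ changes only by insertions, and each letter is inserted at only finitely many stages. The union is therefore a word $Y_n\in\HEG^n$, and $Y_n=\tilde u_n(Y_{n+1})$. For $m>n$ the element $\phi(Y_n)$ is a word in $\phi(Y_m)$ and elements of $S$, so it lies in $\phi(\HEG^m)$. Hence $\phi(Y_n)\in S$, and $S$ is complete.

If the subgroups $\phi(\HEG^N)$ are not eventually constant, pick $N_0<N_1<\cdots$ and words $V_k\in\HEG^{N_k}$ with $\phi(V_k)\notin\phi(\HEG^{N_{k+1}})$. The words $V_0^{\epsilon_0}V_1^{\epsilon_1}\cdots$, for $\epsilon\in\{0,1\}^\omega$, have distinct images, as one sees at the first place where two sequences differ. So $|G|\ge2^{\aleph_0}$.
\end{proof}

\section{Soluble Groups}

Most of this section is devoted to the following result.

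\begin{theorem}\label{core}
If $S$ is a complete, virtually soluble group whose abelian subgroups are all slender, then $S$ is trivial.
\end{theorem}

Call an abelian group $M$ \textbf{separated} if it is torsion-free and $\bigcap_n nM=0$. Slender groups are separated. If $M$ is separated then so are its subgroups, and so is $\Hom(B,M)$ for any group $B$. We will use the next observation repeatedly.

\begin{lemma}\label{unique}
Let $M$ be separated and let $\psi_n$ be endomorphisms of $M$. If $y_n=(n+1)\psi_n(y_{n+1})$ for all $n$, then every $y_n$ is zero.
\end{lemma}

\begin{proof}
For each $j$ the element $y_n$ is divisible by $(n+1)\cdots(n+j)$, and hence by $j!$.
\end{proof}

Until Theorem \ref{core} is proved, $S$ is a group satisfying its hypotheses and $S_0$ is a soluble normal subgroup of finite index. Note that $S$ is torsion-free. We write $[x,c]=x^{-1}c^{-1}xc$.

We begin with a standard device from the theory of soluble groups. By Zorn's lemma choose $A$ maximal among the abelian subgroups of $S_0$ that are normal in $S$. Then choose $N$ maximal among the normal subgroups of $S$ with
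$$A\le N\le C_{S_0}(A)\quad\text{and}\quad [N,N]\le A.$$
The centre of $N$ is abelian, is normal in $S$ and contains $A$, so it equals $A$. Thus $x\mapsto[x,\cdot\,]$ embeds $N/A$ in $\Hom(N,A)$. Both $A$ and $N/A$ are therefore separated, and $S$ acts on them by conjugation.

\begin{lemma}\label{stabilizer}
An element of $S_0$ acts trivially on both $A$ and $N/A$ if and only if it lies in $N$.
\end{lemma}

\begin{proof}
These elements form a soluble normal subgroup $\Sigma$ of $S$ that contains $N$. If $\Sigma\ne N$, the derived series of $\Sigma/N$ provides a subgroup $D$, normal in $S$, with $N<D\le\Sigma$ and $[D,D]\le N$. We have $[[N,D],D]\le[A,D]=1$, so $[D,D]$ centralizes $N$ by the three subgroups lemma. Hence $[D,D]\le A$, contrary to the maximality of $N$.
\end{proof}

Say that a group $D$ acts \textbf{hypercentrally} on a module $M$ if every nonzero quotient module has a nonzero element fixed by $D$. Call a subgroup $D$ \textbf{good} if it is normal in $S$, satisfies $N\le D\le S_0$, and acts hypercentrally on both $A$ and $N/A$. Clearly $N$ is good. Our aim is to show that $S_0$ is good.

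Completeness provides solutions in $S$ with no control over where they lie. The next lemma supplies that control.

\begin{lemma}\label{confine}
Let $D$ be good, and for each $n$ let $v_n(x)$ be a product of conjugates of $x^{\pm1}$ by elements of $S$. If $x_n\in D$ and $x_n\in N\,v_n(x_{n+1})^{n+1}$ for all $n$, then $x_n\in N$ for all $n$.
\end{lemma}

\begin{proof}
Let $M$ be $A$ or $N/A$. Put $M_0=0$, let $M_{\alpha+1}/M_\alpha$ be the set of fixed points of $D$ in $M/M_\alpha$, and take unions at limit ordinals. This series reaches $M$, and its terms are $S$-invariant because $D$ is normal. Let $D_\alpha$ consist of the elements of $D$ that act trivially on $M_\alpha$. It is normal in $S$ and contains $N$.

We prove by induction on $\alpha$ that all the $x_n$ lie in $D_\alpha$. Only the successor step needs an argument. Sending $x$ to the restriction of $x-1$ defines a homomorphism $D_\alpha\to\Hom(M_{\alpha+1},M)$, since $y-1$ maps $M_{\alpha+1}$ into $M_\alpha$ and $x-1$ kills $M_\alpha$ whenever $x,y\in D_\alpha$. Its kernel is $D_{\alpha+1}$. So $D_\alpha/D_{\alpha+1}$ is a separated abelian group, and each $v_n$ induces an endomorphism of it. By Lemma \ref{unique} the images of the $x_n$ in this group are trivial.

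Hence the $x_n$ act trivially on $A$ and on $N/A$, and Lemma \ref{stabilizer} applies.
\end{proof}

For $c\in S$ let $\theta_c$ denote the endomorphism of $A$, or of $N/A$, induced by $x\mapsto[x,c]$. The group $N/A$ need not be slender, so the next lemma requires some work in $N$ itself.

\begin{lemma}\label{vanish}
Let $c_0,c_1,\ldots\in S$. Suppose that for all $w_0,w_1,\ldots\in N$ the system $x_n=w_n[x_{n+1},c_n]^{n+1}$ has a solution in $N$. Then for $M=A$ and for $M=N/A$ there is an $n$ with $\theta_{c_0}\circ\cdots\circ\theta_{c_{n-1}}(M)=0$.
\end{lemma}

\begin{proof}
Fix $w_0,w_1,\ldots\in N$. For $k\in\Z^\omega$ consider the system
\begin{equation}\label{system}
x_n=u_n(k_n,x_{n+1}),\qquad\text{where } u_n(j,x)=w_n^{j}[x,c_n]^{n+1}.
\end{equation}
It has a solution $(x_n(k))_n$ in $N$. Modulo $A$ the system is linear, and by Lemma \ref{unique} it has only one solution in $N/A$. So $k\mapsto x_n(k)A$ is a homomorphism. Since $A$ is central in $N$ and normal in $S$, we have
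\begin{equation}\label{central}
u_n(j,ax)=[a,c_n]^{n+1}u_n(j,x)\qquad(a\in A,\ x\in N).
\end{equation}
A second use of Lemma \ref{unique} now shows that \eqref{system} has only one solution in $N$.

Define $\beta_n(k,l)\in A$ by
$$x_n(k+l)=\beta_n(k,l)\,x_n(k)\,x_n(l).$$
We claim that $\beta_n$ is additive in each variable. The map $u_n:\Z\times N\to N$ is a pointwise product of homomorphisms and pointwise inverses of homomorphisms. Collecting terms in the class two group $N$ gives
$$u_n(gh)=b_n(g,h)\,u_n(g)\,u_n(h)\qquad(g,h\in\Z\times N),$$
where $b_n(g,h)\in A$ is a product of commutators, each between a homomorphic image of $g$ and one of $h$. The homomorphisms involved map $\{0\}\times A$ into $A$. So $b_n$ is a bi-additive function on $\Z\times(N/A)$. Combining this with \eqref{central} and writing $A$ additively, we get
$$\beta_n(k,l)=(n+1)\theta_{c_n}\bigl(\beta_{n+1}(k,l)\bigr)+b_n\bigl((k_n,x_{n+1}(k)),(l_n,x_{n+1}(l))\bigr).$$
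The last term is bi-additive in $(k,l)$. Thus the elements $\beta_n(k+k',l)-\beta_n(k,l)-\beta_n(k',l)$ satisfy the equations of Lemma \ref{unique}, and so they vanish. The second variable is treated in the same way, and the claim follows.

As $A$ is slender, $\Hom(\Z^\omega,A)\cong\bigoplus_\omega A$, and this group is slender as well. Hence $k\mapsto\beta_0(k,\cdot\,)$ vanishes on the subgroup $Z_m\cong\Z^\omega$ of sequences whose first $m$ entries are zero, for some $m$. So $k\mapsto x_0(k)$ is a homomorphism on $Z_m$. Its image is an abelian subgroup of $S$, hence slender. Therefore $x_0(e_n)=1$ for all large $n$, where $e_n$ is the $n$th unit vector.

For $k=e_n$ the unique solution has $x_j=1$ for $j>n$ and $x_n=w_n$. So the image of $x_0(e_n)$ in $N/A$ is
$$n!\;\theta_{c_0}\circ\cdots\circ\theta_{c_{n-1}}(w_nA),$$
and if $w_n\in A$ the same formula computes $x_0(e_n)$ in $A$. If the conclusion failed for $M$, then since $M$ is torsion-free we could choose the $w_n$ to make this expression nonzero in $M$ for every $n$. That is a contradiction.
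\end{proof}

\begin{proof}[Proof of Theorem \ref{core}]
The derived series of $S_0/N$ gives normal subgroups $N=E_0\le E_1\le\cdots\le E_r=S_0$ of $S$ with abelian quotients. Assume that $E_i$ is good, with $i<r$. We show that $E_{i+1}$ is good.

Let $c_n\in E_{i+1}$ and $w_n\in N$. By completeness the system $x_n=w_n[x_{n+1},c_n]^{n+1}$ has a solution in $S$. All the $x_n$ lie in $E_{i+1}$, because this subgroup is normal. Using the equations again, they all lie in $E_i$, because $E_{i+1}/E_i$ is abelian. By Lemma \ref{confine} they lie in $N$. So Lemma \ref{vanish} applies to every sequence in $E_{i+1}$.

Let $M$ be $A$ or $N/A$, and let $\overline M$ be a nonzero quotient of $M$ as an $E_{i+1}$-module. The fixed points of $E_i$ form a nonzero submodule $L$ of $\overline M$, and on $L$ the operators $\theta_c$ with $c\in E_{i+1}$ commute. Suppose that $E_{i+1}$ fixes no nonzero element of $L$. Starting from a nonzero $y\in L$, we can then choose $c_0,c_1,\ldots\in E_{i+1}$ successively so that $\theta_{c_{n-1}}\circ\cdots\circ\theta_{c_0}(y)\ne0$ for all $n$. Reversing the order of the operators contradicts Lemma \ref{vanish}. Thus $E_{i+1}$ is good, and by induction so is $S_0$.

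Let $q=[S:S_0]$ and $w\in A$. For $k\in\Z^\omega$ take a solution in $S$ of
$$x_n=w^{k_n}x_{n+1}^{\,q(n+1)}.$$
All the $x_n$ lie in $S_0$, and hence in $N$ by Lemma \ref{confine}. By Lemma \ref{unique} applied to $N/A$, they lie in $A$. The same lemma shows that the solution in $A$ is unique, so $k\mapsto x_0$ is a homomorphism $\Z^\omega\to A$. It sends $e_n$ to $w^{q^nn!}$. Since $A$ is slender and torsion-free, $w=1$.

So $A$ is trivial. The last nontrivial term of the derived series of a nontrivial $S_0$ would contradict the maximality of $A$, so $S_0$ is trivial. Then $S$ is finite and torsion-free.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1) The conditions are necessary by Lemma \ref{known}, and because the inclusion of a non-discrete Polish group does not have open kernel. Assume that they hold. The groups $\Z_p$ and $\Z^\omega$ carry non-discrete Polish topologies, so all abelian subgroups of $G$ are slender by Nunke's theorem.

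Let $P$ be completely metrizable and let $\phi:P\to G$ have kernel $K$. By Lemma \ref{complete} and Theorem \ref{core} the group $\phi(\overline K)$ is trivial, so $K$ is closed. Then $P/K$ is a completely metrizable group, abstractly isomorphic to a subgroup of $G$. Suppose that it is not discrete. The closure of a soluble subgroup of finite index is soluble and open, and so it is not discrete either. Among the closures of the terms of its derived series let $D$ be the last that is not discrete.

Since $[D,D]$ is discrete, continuity of the commutator gives a neighbourhood of $1$ in $D$ whose elements commute with one another. Take in it a sequence of nontrivial elements tending to $1$. The closed subgroup that they generate is abelian, Polish and not discrete, contrary to our assumption. Hence $K$ is open.

(2) Necessity follows from Lemma \ref{known} and Nunke's theorem. Conversely the conditions make all abelian subgroups of $G$ slender. Let $\phi:\HEG\to G$ be a homomorphism. If $|G|<2^{\aleph_0}$, then some $\phi(\HEG^m)$ is complete by Lemma \ref{complete}, and it is trivial by Theorem \ref{core}.

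If $G$ is nilpotent, choose $m$ so that the class $c$ of $\phi(\HEG^m)$ is least, and suppose that $c\ge1$. Let $B_0$ be the $c$th term of the lower central series of this group, and put $B_{j+1}=\Hom(\HEG^m,B_j)$. The group $B_0$ is abelian and hence slender. If $B_j$ is slender then it is n-slender, so $B_{j+1}\cong\bigoplus_\omega B_j$ is slender too. The commutator $[\phi(y_1),\dots,\phi(y_c)]$ is a homomorphism in each variable, so it defines a homomorphism $\HEG^m\to B_{c-1}$. This vanishes on $\HEG^{m'}$ for some $m'>m$. Then $\phi(\HEG^{m'})$ has class less than $c$, a contradiction.
\end{proof}

For any virtually soluble $G$ that satisfies Nunke's conditions, the argument shows that $\bigcap_m\phi(\HEG^m)$ is trivial for every $\phi:\HEG\to G$. It leaves open whether a single term must be trivial.

\begin{question*}
Is there a soluble group that is not n-slender although all of its abelian subgroups are slender?
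\end{question*}

\section{Finitely Presented Groups}

A recursive presentation may have countably many generators. We use one fact from Bass--Serre theory \cite{Se}: a group acting on a tree without inversions and with trivial edge stabilizers is the free product of a free group and some of its vertex stabilizers.

The proof of Theorem \ref{embed} combines the embedding of Higman, Neumann and Neumann, Mihailova's fibre product \cite{M}, and the ``rope trick'' from Higman's embedding theorem \cite{H2}; see \cite[Chapter IV]{LS} for all three. We use Higman's theorem once, to make a subgroup benign in a product of two free groups, and then repeat its last step there. An embedding theorem for right-ordered groups was proved earlier by Bludov and Glass \cite{BG}.

\begin{proof}[Proof of Theorem \ref{embed}]
Let $A\in\mathcal C$ be recursively presented on generators $g_0,g_1,\ldots$. Note that countable free groups belong to $\mathcal C$.

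\textbf{Step 1.} In the free group $F(b,c)$ put $b_i=c^{-i}bc^i$. In $A*F(b,c)$ the elements $b_i$ freely generate a subgroup, and so do the elements $g_ib_i$. Hence $A$ embeds in the HNN extension
$$\hat A=\langle A*F(b,c),\,t\mid t^{-1}b_it=g_ib_i\ \ (i\in\omega)\rangle,$$
which is recursively presented and generated by $b,c,t$. Killing $A$ and $t$ gives a map of $\hat A$ onto $F(b,c)$ that is injective on the edge group. Its kernel meets $A*F(b,c)$ in a free product of conjugates of $A$. So the kernel is a free product of a free group and copies of $A$, and $\hat A\in\mathcal C$.

\textbf{Step 2.} By Higman's theorem $\hat A$ embeds in a finitely presented group $B$. Choose a finite presentation of $B$ whose generators include letters $y_1,y_2,y_3$ representing $b,c,t$. Let $\Phi$ be the free group on all the generators, let $F=\langle y_1,y_2,y_3\rangle\le\Phi$, and let $R$ be the kernel of the natural map $\pi:F\to\hat A$. The subgroup
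$$\Delta=\{(v,w)\in\Phi\times\Phi: v=w\text{ in }B\}$$
is generated by the pairs $(z,z)$ for generators $z$ and the pairs $(r,1)$ for relators $r$. Identifying $F$ with $F\times1$, we have $F\cap\Delta=R$. The HNN extension
$$\Gamma=\langle\Phi\times\Phi,\,u\mid u^{-1}du=d\ \ (d\in\Delta)\rangle$$
is finitely presented. It retracts to $\Phi\times\Phi$ with free kernel, so $\Gamma\in\mathcal C$.

By Britton's lemma the subgroup $L=\langle F,u^{-1}Fu\rangle$ of $\Gamma$ is the amalgam $F*_R u^{-1}Fu$. So there is a homomorphism $\lambda:L\to\hat A$ that equals $\pi$ on $F$ and is trivial on $u^{-1}Fu$. Form the HNN extension
$$G=\langle\Gamma\times\hat A,\,s\mid s^{-1}ls=l\,\lambda(l)\ \ (l\in L)\rangle .$$
It contains $A$. Killing $\hat A$ and $s$ maps $G$ onto $\Gamma$, injectively on the edge group. The kernel is thus a free product of a free group and copies of $\hat A$, so $G\in\mathcal C$.

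Finally, $G$ is presented by the relations of $\Gamma$, the commutators of the generators of $\Gamma$ with $b,c,t$, the six relations
$$s^{-1}y_is=y_i\,\pi(y_i),\qquad s^{-1}(u^{-1}y_iu)s=u^{-1}y_iu\qquad(i=1,2,3),$$
and the relations of $\hat A$. The last family is redundant. Indeed, if $w\in R$ then $w=u^{-1}wu$ holds in $\Gamma$. Conjugating this by $s$ gives $w\cdot w(b,c,t)=u^{-1}wu=w$, and so $w(b,c,t)=1$. Hence $G$ is finitely presented.

The last sentence of the theorem follows from Lemma \ref{known}.
\end{proof}

The construction of $G$ does not depend on $\mathcal C$. Its finite presentation can be written down from that of $B$.

Now let $T$ be a nonempty tree of finite sequences of natural numbers, and write $|\sigma|$ for the length of $\sigma$. Put
$$A_T=\langle x_\sigma\ (\sigma\in T)\mid x_\sigma=x_\tau^{|\tau|+1}\text{ whenever $\tau\in T$ is a child of }\sigma\rangle .$$
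This is the fundamental group of a tree of infinite cyclic groups.

\begin{lemma}\label{trees}
The group $A_T$ is locally indicable. If $T$ has an infinite branch then $A_T$ contains $\Q$. Otherwise $A_T$ is n-slender and cm-slender.
\end{lemma}

\begin{proof}
The homomorphism $A_T\to\Q$ given by $x_\sigma\mapsto1/(|\sigma|+1)!$ is injective on every vertex group. Its kernel is therefore free, and $A_T$ is locally indicable. The vertex groups along an infinite branch form an ascending chain whose union is isomorphic to $\Q$.

Suppose that there is no infinite branch. Let $A_\sigma$ be the subgroup generated by $x_\sigma$ and the generators at its descendants. We show by well-founded induction that each $A_\sigma$ is slender in both senses. If $\sigma$ has no children then $A_\sigma\cong\Z$. Otherwise $A_\sigma$ is the free product of the groups $A_\tau$, over the children $\tau$ of $\sigma$, with $\langle x_\sigma\rangle$ amalgamated. The element $x_\sigma$ is a power of every generator of $A_\sigma$, so it is central, and
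$$A_\sigma/\langle x_\sigma\rangle=\mathop{*}_{\tau}\,A_\tau/\langle x_\sigma\rangle .$$
By Lemma \ref{known}(3), a homomorphism $\HEG\to A_\sigma$ maps some $\HEG^m$ into a conjugate of some $A_\tau$. A homomorphism from a completely metrizable group either has its image in a conjugate of some $A_\tau$, or maps an open subgroup into $\langle x_\sigma\rangle\cong\Z$. In each case the induction hypothesis, or the slenderness of $\Z$, finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hard}]
By Kleene's normal form there is a uniformly recursive sequence of nonempty trees $T_e$ such that $W=\{e:T_e\text{ has no infinite branch}\}$ is $\Pi^1_1$-complete \cite[Chapter 16]{R}. Let $\hat A_e$ be obtained from $A_{T_e}$ by Step 1 above. The free product of all the $\hat A_e$ is recursively presented. By Step 1 and Higman's theorem it embeds in a single finitely presented group $B$, with its $i$th generator represented by the fixed word for $t^{-1}b_itb_i^{-1}$.

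Given $e$, we can therefore compute words in $B$ for the three generators of $\hat A_e$, adjoin letters $y_1,y_2,y_3$ equal to them, and carry out Step 2. This produces a finite presentation of a group $G_e$ that contains $A_{T_e}$. The locally indicable groups, the n-slender groups and the cm-slender groups each form a class as in Theorem \ref{embed}. The conclusion now follows from Lemma \ref{trees}.
\end{proof}

Higman's theorem yields a finitely presented group that contains every finitely presented group. The n-slender groups behave differently.

\begin{corollary}
No recursively presented n-slender group contains every finitely presented n-slender group.
\end{corollary}

\begin{proof}
If $U$ were such a group, then $W$ would be the set of $e$ for which $G_e$ embeds in $U$. That set is arithmetical, and $W$ is not.
\end{proof}

\section{A Non-Example}

Conner and Corson \cite{CC} unified many proofs of slenderness with the following notion. A \textbf{limiting sequence pair} for $G$ consists of subsets $F_1\subseteq F_2\subseteq\cdots$ of $G$ and positive integers $k_1,k_2,\ldots$ such that, for every $n$:
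\begin{enumerate}
\item for each $g\in G$ the set $gF_n$ lies in some $F_l$;
\item $g^{k_n}\in F_n$ if and only if $g=1$;
\item if $m\le n$ and $g^{k_m}\in F_n$, then $g\in F_n$.
\end{enumerate}
A group with such a pair is n-slender and cm-slender. Call an element \textbf{divisible} if it is nontrivial and has an $n$th root for every $n$. They asked whether every countable torsion-free group without divisible elements has a limiting sequence pair.

\begin{theorem}
There is a finitely presented group that is n-slender and cm-slender, has no divisible elements, and has no limiting sequence pair.
\end{theorem}

\begin{proof}
For each prime $p$ let $\zeta_p$ be a primitive $p$th root of unity. Let
$$A=\Bigl(\bigoplus_p\Z[\zeta_p]\Bigr)\rtimes\langle t\rangle,$$
where $t$ has infinite order and acts on $\Z[\zeta_p]$ as multiplication by $\zeta_p$. This is a recursively presented extension of a free abelian group by $\Z$, so it is slender in both senses.

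The class of torsion-free groups without divisible elements contains the free abelian groups. It is closed under free products. It is also closed under extensions, since a divisible element and all its roots would have to lie in the kernel. By Theorem \ref{embed}, $A$ embeds in a finitely presented group that belongs to this class and is slender in both senses. A limiting sequence pair restricts to every subgroup, so it remains to show that $A$ has none.

Suppose that it has one. By (1) and (2) the sets $F_n$ cover $A$. Choose $m$ with $F_m\ne\{1\}$. Then $k_m>1$ by (2); let $p$ be a prime that divides $k_m$. Choose $n\ge m$ with $t^{k_m}\in F_n$. Since $1+\zeta_p+\cdots+\zeta_p^{p-1}=0$, every $a\in\Z[\zeta_p]$ satisfies $(ta)^p=t^p$, and so $(ta)^{k_m}=t^{k_m}$. By (3) the whole coset $t\,\Z[\zeta_p]$ lies in $F_n$. By (1) the nontrivial subgroup $\Z[\zeta_p]$ lies in some $F_l$. It is closed under taking $k_l$th powers, which contradicts (2).
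\end{proof}

\begin{thebibliography}{CCK}

\bibitem[BG]{BG} V. V. Bludov and A. M. W. Glass, \emph{Word problems, embeddings, and free products of right-ordered groups with amalgamated subgroup}, Proc. Lond. Math. Soc. 99 (2009).

\bibitem[CaC]{CaC} J. W. Cannon and G. R. Conner, \emph{On the fundamental groups of one-dimensional spaces}, Topology Appl. 153 (2006).

\bibitem[CC]{CC} G. R. Conner and S. M. Corson, \emph{A note on automatic continuity}, Proc. Amer. Math. Soc. 147 (2019); arXiv:1710.04787.

\bibitem[CCK]{CCK} G. R. Conner, S. M. Corson and C. Kent, \emph{Homomorphisms from topological groups to inverse limits}, arXiv:2607.01411.

\bibitem[C1]{C1} S. M. Corson, \emph{Torsion-free word hyperbolic groups are noncommutatively slender}, Internat. J. Algebra Comput. 26 (2016).

\bibitem[C2]{C2} S. M. Corson, \emph{Automatic continuity of $\aleph_1$-free groups}, Israel J. Math. 237 (2020); arXiv:1808.00272.

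\bibitem[CV]{CV} S. M. Corson and O. Varghese, \emph{A Nunke type classification in the locally compact setting}, J. Algebra 563 (2020); arXiv:1912.11867.

\bibitem[D]{D} R. M. Dudley, \emph{Continuity of homomorphisms}, Duke Math. J. 28 (1961).

\bibitem[E1]{E1} K. Eda, \emph{Free $\sigma$-products and noncommutatively slender groups}, J. Algebra 148 (1992).

\bibitem[E2]{E2} K. Eda, \emph{Atomic property of the fundamental groups of the Hawaiian earring and wild locally path-connected spaces}, J. Math. Soc. Japan 63 (2011).

\bibitem[F]{F} L. Fuchs, \emph{Infinite Abelian Groups}, Vol. II, Academic Press, 1973.

\bibitem[HH]{HH} W. Herfort and W. Hojka, \emph{Cotorsion and wild homology}, Israel J. Math. 221 (2017).

\bibitem[H1]{H1} G. Higman, \emph{Unrestricted free products, and varieties of topological groups}, J. London Math. Soc. 27 (1952).

\bibitem[H2]{H2} G. Higman, \emph{Subgroups of finitely presented groups}, Proc. Roy. Soc. London Ser. A 262 (1961).

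\bibitem[LS]{LS} R. C. Lyndon and P. E. Schupp, \emph{Combinatorial Group Theory}, Springer, 1977.

\bibitem[M]{M} K. A. Mihailova, \emph{The occurrence problem for direct products of groups}, Dokl. Akad. Nauk SSSR 119 (1958).

\bibitem[N]{N} R. J. Nunke, \emph{Slender groups}, Bull. Amer. Math. Soc. 67 (1961).

\bibitem[R]{R} H. Rogers, \emph{Theory of Recursive Functions and Effective Computability}, McGraw-Hill, 1967.

\bibitem[Se]{Se} J.-P. Serre, \emph{Trees}, Springer, 1980.

\bibitem[Sl]{Sl} K. Slutsky, \emph{Automatic continuity for homomorphisms into free products}, J. Symbolic Logic 78 (2013).

\bibitem[Sp]{Sp} E. Specker, \emph{Additive Gruppen von Folgen ganzer Zahlen}, Portugal. Math. 9 (1950).

\end{thebibliography}

\end{document}
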